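\documentclass[leqno]{amsart}
\usepackage{amscd,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{{\mathcal X}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Td}{{\rm Td}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\db}{\bar{\partial}}

\begin{document}
\title[Logarithmic divergence of analytic torsion]
{A short proof of the logarithmic divergence of equivariant analytic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoshikawa's formula for the singularity of the equivariant analytic torsion of a degenerating family of projective manifolds, with coefficients in the canonical bundle tensored with a Nakano semi-positive bundle. Harmonic theory for degenerate K\"ahler forms is replaced by a comparison of K\"ahler classes on the smooth fibers, and Barlet's theorem by a lemma of calculus.
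\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:1}

Consider a surjective holomorphic map $\pi\colon\X\to C$ with connected fibers from a projective manifold of dimension $n+1$ to a compact Riemann surface. Suppose that a compact Lie group $G$ acts holomorphically on $\X$ and that $\pi$ is invariant. Fix an invariant K\"ahler form $\kappa$ on $\X$ and an equivariant holomorphic vector bundle $\xi$ with an invariant Hermitian metric. Take a coordinate disc $(S,s)\subset C$ whose center $0$ is its only critical value, and put $S^{o}=S\setminus\{0\}$, $X=\pi^{-1}(S)$, $X_s=\pi^{-1}(s)$. On $X$ we regard $\pi$ as a function. The letter $\omega$ stands for canonical bundles, and $\omega(\xi)=\omega\otimes\xi$.

We assume throughout that {\em $\xi$ is Nakano semi-positive on $X$}. For $g\in G$ and $s\in S^{o}$, the restricted metrics define the equivariant analytic torsion $\tau_G(X_s,\omega_{X_s}(\xi))(g)$. Yoshikawa \cite{Y10} described its behavior as $s\to0$ by means of two numbers.

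The first comes from the Gauss map $x\mapsto\ker d\pi_x$. Let $\rho\colon\widetilde{\X}\to\X$ be a resolution of its indeterminacy which is an isomorphism outside the critical locus of $\pi$. The tautological hyperplane bundle and quotient line bundle pull back to an exact sequence on $\widetilde{\X}$,
$$
{\mathcal S}\colon\quad 0\longrightarrow{\mathcal U}\longrightarrow\rho^*T\X\longrightarrow{\mathcal H}\longrightarrow0 .
$$
Over $S$, the form $d\pi$ is a section of ${\mathcal H}^{\lor}$. Let $E_0$ be its zero divisor, with multiplicities (cf.\ \cite[Sect.\,3]{Y07}). Split the fixed locus of $g$ as $\X^g=\X^g_H\amalg\X^g_V$, where $\X^g_V$ consists of the components on which $\pi$ is constant. With $\widetilde{\X}^g_H$ the proper transform of $\X^g_H$, put
$$
\begin{aligned}
\alpha_g&=\int_{E_0\cap\widetilde{\X}^g_H}
\frac{\Td({\mathcal H}^{\lor})^{-1}-1}{c_1({\mathcal H}^{\lor})}\,
\rho^*\{\Td_g(T\X)\,\ch_g(\omega_{\X}(\xi))\}\\
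&\quad-\int_{\X^g_V\cap X_0}\Td_g(T\X)\,\ch_g(\omega_{\X}(\xi)).
\end{aligned}
$$

The second comes from a semistable reduction (\cite{KKMS}, \cite[Sect.\,6.2]{Y10})
$$
\begin{CD}
Y@>r>>X\times_ST@>{\rm pr}_1>>X\\
@VfVV@VVV@VV{\pi}V\\
T@=T@>\mu>>S.
\end{CD}
$$
Here $T$ is a disc, $\mu(t)=t^{\deg\mu}$, the map $r$ is a projective resolution which is an isomorphism over $T^{o}=T\setminus\{0\}$, and $Y_0=f^{-1}(0)$ is reduced with normal crossings. Put $F={\rm pr}_1\circ r$ and
$$
\R^q_X=R^q\pi_*\omega_{X/S}(\xi),\qquad \R^q_Y=R^qf_*\omega_{Y/T}(F^*\xi).
$$
Two known facts are needed to state the theorem. These sheaves are locally free for all $q$ \cite[Th.\,6.5]{Ta}, so their fibers are the cohomology groups of the fibers of $\pi$ and $f$. Moreover, the identification $\R^q_Y=\mu^*\R^q_X$ over $T^{o}$ extends, by the trace map of $r$, to an inclusion $\R^q_Y\subset\mu^*\R^q_X$ \cite[Lemma 3.3]{MT09}. This subsheaf is preserved by $g$ (see Sect.\,\ref{subsect:6.3}), and we put
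$$
{\mathbb L}_g=\sum_{q}(-1)^q\,{\rm Tr}\bigl[g|_{(\mu^*\R^q_X/\R^q_Y)_0}\bigr].
$$

\begin{theorem}[{Yoshikawa \cite[Th.\,1.1]{Y10}}]\label{thm:main}
There are $\nu_g,c_g\in{\bf C}$ such that, as $s\to0$,
$$
\begin{aligned}
\log\tau_G(X_s,\omega_{X_s}(\xi))(g)
&=\Bigl(\alpha_g+\frac{{\mathbb L}_g}{\deg\mu}\Bigr)\log|s|^2\\
&\quad+\nu_g\log(-\log|s|^2)+c_g+O(1/\log|s|).
\end{aligned}
$$
\end{theorem}

For nodal curves, results of this type go back to Wolpert \cite{Wo} and Bismut--Bost \cite{BB}. The closest work to ours is \cite{Y26}, where Yoshikawa corrects inaccuracies in the proof in \cite{Y10} while keeping its method. That paper also gives the higher terms of the expansion and, for trivial $G$, a local formula for the leading coefficient. We do not treat these additions. For the $L^2$-metric in degree $q=0$, see also \cite{EFM}, \cite{FT}.

As in \cite{Y10}, \cite{Y26}, we write the torsion as the ratio of a Quillen metric and an $L^2$-metric. The main difficulty with the latter is that $F^*\kappa$ degenerates on $Y_0$. The known proofs deal with it by Takegoshi's harmonic theory on the non-compact total space \cite{Ta}, extended to degenerate K\"ahler forms following Mourougane--Takayama \cite{MT09}. In \cite{Y10} this requires a further model dominating $Y$, a sequence of K\"ahler forms on that model, and the non-vanishing estimates of \cite{MT09}.

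We use instead Hodge theory on the smooth fibers. A harmonic $(n,q)$-form on $Y_t$ can be written $v\wedge F^*\kappa^q$, where $v$ is closed for the Chern connection. Hence the norm of $v$ depends only on the K\"ahler {\em class}. Although the form $F^*\kappa$ does not dominate a K\"ahler form of $Y$, a fixed multiple of its class does so on every $Y_t$, $t\neq0$ (Lemma~\ref{lem:class}). The Cauchy--Schwarz inequality then shows that $dt\wedge v$ is square integrable on $Y$, so that it extends across $Y_0$ (Proposition~\ref{prop:ext}). This argument is the main new point.

For the Quillen metric we keep the approach of Bismut \cite[Sect.\,5]{Bi97} and Yoshikawa \cite{Y07}, \cite{Y10}, which is to apply the immersion formula to $X_s\subset\X$. We shorten it in two ways. A twist by a divisor of $C$ makes all the cohomology groups involved have constant dimension, so neither determinants of coherent sheaves nor a smoothness theorem for jumping cohomology is needed. And one elementary lemma handles every fiber integral in the paper, in place of Barlet's theorem \cite{Ba} and its consequences in \cite[Sects.\,4 and 9]{Y07}. Thus, apart from the facts needed to state Theorem~\ref{thm:main} and standard material, we quote only Bismut's anomaly and immersion formulas for compact manifolds.

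Sect.\,\ref{sect:2} treats fiber integrals. Sect.\,\ref{sect:3} states Bismut's formulas, and Sect.\,\ref{sect:4} applies them. Sect.\,\ref{sect:5} contains the Hodge theory on the smooth fibers. In Sect.\,\ref{sect:6} we estimate the $L^2$-metric and conclude.

{\bf Notation. }
We normalize $dd^c=\frac{i}{2\pi}\partial\db$ and write $\Td(x)=x/(1-e^{-x})$. Let ${\mathcal P}$ be the ring of functions on a punctured neighborhood of $0\in{\bf C}$ of the form
$$
P(\log|s|^2)+O(|s|^{\epsilon}),\qquad P\text{ a polynomial},\quad\epsilon>0.
$$
We write $I\equiv J$ if $I-J=c+O(|s|^{\epsilon})$ for some $c\in{\bf C}$ and $\epsilon>0$. The exponent $\epsilon$ may change from line to line, and we shrink $S$ and $T$ freely.

\section{Integration along the fibers}\label{sect:2}

The following lemma is a weak form of the expansions in \cite{Ba}. We prove it by the classical device of differentiating along a torus action.

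\begin{lemma}\label{lem:local}
On ${\bf C}^{d+1}$, let $p=z_0^{m_0}\cdots z_k^{m_k}$ with $0\le k\le d$ and all $m_j\geq1$. Put
$$
\Omega=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_k}{z_k}\wedge dz_{k+1}\wedge\cdots\wedge dz_d,
\qquad
I_a(s)=\int_{\{p=s\}}a\,\Omega\wedge\overline{\Omega}.
$$
If $a=a_*+\sum_{j=0}^k a_j\log|z_j|^2$ with $a_*,a_j\in C_0^{\infty}({\bf C}^{d+1})$, then $I_a\in{\mathcal P}$.
\end{lemma}

\begin{proof}
Write $s=e^{u+i\vartheta}$. For any $j\le k$ and $c\in{\bf C}$, multiplying $z_j$ by $e^{c/m_j}$ preserves $\Omega$ and carries $\{p=s\}$ to $\{p=e^cs\}$. Hence
$$
\partial_uI_a=I_{D_ja},\qquad D_j=(z_j\partial_{z_j}+\bar z_j\partial_{\bar z_j})/m_j .
$$
Using each $j$ twice, we get $\partial_u^NI_a=I_b$, where $N=2k+2$ and $b=D_0^2\cdots D_k^2a$. Since $D_j\log|z_l|^2$ is constant, in every term of the Leibniz expansion of $b$ each $D_j$ falls at least once on the smooth coefficient, and so contributes a factor $z_j$ or $\bar z_j$. With $m=\max m_j$, we obtain
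$$
b=O\Bigl(|z_0\cdots z_k|\bigl(1+\textstyle\sum_{j\le k}\bigl|\log|z_j|\bigr|\bigr)\Bigr)
=O(|z_0\cdots z_k|^{1/2})=O(|p|^{1/(2m)}).
$$
On $\{p=s\}\cap{\rm supp}\,a$, all coordinates are bounded, $|z_j|\geq{\rm const}\cdot|s|$ for $j\le k$, and the projection to $(z_1,\dots,z_d)$ is at most $m_0$-to-one. So this set has mass $O(|u|^k)$ for $|\Omega\wedge\overline{\Omega}|$, and $\partial_u^NI_a=O(e^{\epsilon u})$ as $u\to-\infty$. The same argument with $D_j=i(z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j})/m_j$ gives $\partial_{\vartheta}^NI_a=O(e^{\epsilon u})$.

Let $J(u)$ be the mean of $I_a$ over $\vartheta$. Integrating $J^{(N)}=O(e^{\epsilon u})$ repeatedly from $-\infty$, we see that $J$ is a polynomial up to $O(e^{\epsilon u})$. A function of mean zero on the circle is bounded by $2\pi$ times the supremum norm of its derivative. Applying this $N$ times gives $I_a-J=O(e^{\epsilon u})$.
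\end{proof}

\begin{proposition}\label{prop:fiber}
Let $p\colon M\to S$ be a proper holomorphic map from a manifold of dimension $d+1$. Assume that $p$ is a submersion over $S^{o}$ and that $M_0=p^{-1}(0)$ is a divisor with normal crossing support.
\begin{itemize}
\item[(1)] If $M_0$ is reduced and $\Phi$ is a smooth form of top degree on $M$, then $p_*\Phi=I(s)\,i\,ds\wedge d\bar s$ on $S^{o}$ with $I\in{\mathcal P}$.
\item[(2)] Let $\psi,\chi$ be smooth $(d,d)$-forms on $M$ with $\chi$ closed. Let $\sigma$ be a holomorphic section of a Hermitian line bundle $L$ whose divisor $E$ is supported in $M_0$. Then
$$
I(s):=\int_{M_s}(\psi+\chi\log\|\sigma\|^2)\equiv\Bigl(\int_E\chi\Bigr)\log|s|^2 .
$$
\end{itemize}
\end{proposition}

\begin{proof}
Cover $M_0$ by finitely many charts in which $p$ is a monomial, and take a partition of unity. In case (1) we have $dz_0\wedge\cdots\wedge dz_d=dp\wedge\Omega$, so Lemma~\ref{lem:local} applies. In case (2), the relation $m_0\,dz_0=-z_0\sum_{j=1}^km_j\,dz_j/z_j$ holds on the fibers. Hence a smooth $(d,d)$-form restricts to them as $a\,\Omega\wedge\overline{\Omega}$, with $a$ smooth on the chart. Again Lemma~\ref{lem:local} applies, and $I(s)=P(\log|s|^2)+O(|s|^{\epsilon})$.

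It remains to compute $P'$. Choose $\varrho\in C^{\infty}({\bf R})$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\varrho_{\ell}(s)=\varrho(\log|s|^2+\ell)$. As $\ell\to+\infty$, the Poincar\'e--Lelong formula and dominated convergence give
$$
\int_SI\,dd^c\varrho_{\ell}
=\int_E\chi+\int_Mp^*\varrho_{\ell}\,\bigl(dd^c\psi-c_1(L)\wedge\chi\bigr)\longrightarrow\int_E\chi .
$$
In polar coordinates, the left side equals
$$
\int_0^1P(y-\ell)\varrho''(y)\,dy+o(1)=-\int_0^1P'(y-\ell)\varrho'(y)\,dy+o(1).
$$
The last integral, with its sign, is a polynomial in $\ell$ with the same leading term as $P'(-\ell)$. Therefore $P'$ is the constant $\int_E\chi$.
\end{proof}

\section{Equivariant Quillen metrics}\label{sect:3}

From now on $g$ is fixed, and we replace $G$ by the closure of the group generated by $g$. Isotypical components are then the eigenspaces of $g$. In this section all bundles are equivariant and all metrics are invariant. Characteristic classes of Hermitian bundles stand for their Chern--Weil forms.

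\subsection{Definitions}\label{subsect:3.1}

Let $\eta$ be a holomorphic Hermitian bundle on a compact K\"ahler manifold $V$. Let $\square_q$ be the $\db$-Laplacian on $\eta$-valued $(0,q)$-forms, restricted to the orthogonal complement of its kernel. The torsion is defined by analytic continuation:
$$
\log\tau_G(V,\eta)(g)=-\zeta'(0),\qquad\zeta(z)=\sum_q(-1)^qq\,{\rm Tr}[g\,\square_q^{-z}].
$$
An {\em eigenbasis} ${\bf e}$ of $H^{\bullet}(V,\eta)$ is a choice, for all $q$ and $\lambda$, of a basis ${\bf e}^q_{\lambda}$ of the $\lambda$-eigenspace of $g$ on $H^q(V,\eta)$. The logarithm of its squared equivariant Quillen norm is
\begin{equation}\label{eq:Q}
Q(V,\eta;{\bf e})=\log\tau_G(V,\eta)(g)+\sum_{q,\lambda}(-1)^q\lambda\,\log\det{\rm Gram}({\bf e}^q_{\lambda}),
\end{equation}
where ${\rm Gram}$ is the matrix of $L^2$-products of the harmonic representatives. The various normalizations of $\square_q$ and of the $L^2$-product amount to rescaling the K\"ahler form and the Gram matrices by constants, so they do not matter for Theorem~\ref{thm:main}.

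An exact sequence ${\mathcal E}\colon0\to A\to B\to N\to0$ of holomorphic Hermitian bundles has a Bott--Chern class $\widetilde{\Td}_g({\mathcal E})$ on the fixed locus. It is a smooth form modulo ${\rm Im}\,\partial+{\rm Im}\,\db$, it commutes with pull-back, and
$dd^c\widetilde{\Td}_g({\mathcal E})=\Td_g(A)\Td_g(N)-\Td_g(B)$.
Suppose that $N$ is a line bundle, with trivial action over the fixed locus, and that ${\mathcal E}'$ is obtained by replacing its metric $h_N$ by a {\em flat} metric $e^{\phi}h_N$. Then $x:=dd^c\phi=c_1(N,h_N)$, and \cite[Sect.\,1.3]{GS} gives
\begin{equation}\label{eq:BC}
\widetilde{\Td}_g({\mathcal E}')=\widetilde{\Td}_g({\mathcal E})-\Td_g(A)\,\frac{\Td(x)-1}{x}\,\phi .
\end{equation}

\subsection{Two formulas of Bismut}\label{subsect:3.2}

The following are special cases of the anomaly formula \cite[Th.\,2.5]{Bi95} and the immersion formula \cite[Th.\,0.1]{Bi95}. In (2), the Bott--Chern current of a divisor is written out by \cite[Ths.\,3.15 and 3.17]{BGS}. Note that \cite{Bi95} works with the inverse of the determinant line.

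\begin{theorem}[Bismut]\label{thm:Bismut}
{\rm (1)} If the metric $h$ of $\eta$ is replaced by $e^{-\phi}h$, and $x=dd^c\phi$, then $Q(V,\eta;{\bf e})$ changes by
$$
-\int_{V^g}\Td_g(TV)\,\ch_g(\eta,h)\,\frac{e^x-1}{x}\,\phi .
$$

{\rm (2)} Let $L$ be a Hermitian line bundle such that $g$ acts trivially on $L|_{V^g}$. Let $\varsigma$ be an invariant holomorphic section of $L$ with smooth divisor $D$, and let ${\mathcal E}_D$ be the sequence $0\to TD\to TV|_D\to L|_D\to0$ given by $d\varsigma$. Suppose that
$$
0\to H^q(V,\eta\otimes L^{-1})\to H^q(V,\eta)\to H^q(D,\eta)\to0
$$
is exact for all $q$. Let ${\bf e}',{\bf e}'',{\bf e}$ be eigenbases of the three terms, in this order, such that ${\bf e}''$ consists of the image of ${\bf e}'$ and lifts of ${\bf e}$. Then
$$
\begin{aligned}
Q(D,\eta;{\bf e})&=Q(V,\eta;{\bf e}'')-Q(V,\eta\otimes L^{-1};{\bf e}')+c_R\\
&\quad-\int_{V^g}\frac{\Td_g(TV)\,\ch_g(\eta)}{\Td(L)}\log\|\varsigma\|^2
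-\int_{D^g}\frac{\widetilde{\Td}_g({\mathcal E}_D)\,\ch_g(\eta)}{\Td(L)} .
\end{aligned}
$$
Here $c_R$, the contribution of the $R$-genus, is a sum of equivariant characteristic numbers of $TV$, $TD$, $\eta$, $L$ on $V^g$ and $D^g$.
\end{theorem}

\section{The singularity of the Quillen metric}\label{sect:4}

The eigenvalues of $g$ on the fibers of $\R^q_X$ have modulus one, hence do not depend on $s$. So $\R^q_X$ is the sum of its eigenbundles $\R^q_{X,\lambda}$. Choose a holomorphic frame ${\bf e}^q_{\lambda}$ of each on $S$. This gives an eigenbasis ${\bf e}(s)$ of $H^{\bullet}(X_s,\omega_{X_s}(\xi))$.

\begin{theorem}\label{thm:Quillen}
$Q(X_s,\omega_{X_s}(\xi);{\bf e}(s))\equiv\alpha_g\log|s|^2$.
\end{theorem}

\begin{proof}
{\bf Step 1. }
Take $b\in C\setminus\overline{S}$ and put $\eta=\omega_{\X}(\xi)\otimes\pi^*{\mathcal O}_C(mb)$. We metrize the last factor so that its canonical section has norm $1$ over $S$. Wedge product with $d\pi$ identifies $\omega_{X/S}(\xi)$ with $\eta|_X$ as a holomorphic bundle.

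The graph of $\pi$ defines a line bundle with a section on $\X\times S$. Their restrictions to $\X\times\{s\}$ are $L_s=\pi^*{\mathcal O}_C(s)$ and a section $\varsigma_s$ with divisor $X_s$. Choose a smooth metric, pulled back from $C\times S$, such that $\|\varsigma_s\|=|\pi-s|$ on $X$. In particular $L_s$ is flat on $X$.

A coherent sheaf on $C$ is an iterated extension of line bundles and a torsion sheaf. So we can fix $m$ such that $H^1(C,R^q\pi_*\eta\otimes{\mathcal O}_C(-s))=0$ for all $q$ and $s$. By the Leray spectral sequence and this vanishing, both maps
$H^q(\X,\eta)\to H^0(C,R^q\pi_*\eta)\to H^q(X_s,\eta)$
are onto for $s\in S$. Hence
$$
0\to H^q(\X,\eta\otimes L_s^{-1})\to H^q(\X,\eta)\to H^q(X_s,\eta)\to0
$$
is exact for every $s\in S$, including $s=0$. The dimensions are constant, so by Grauert's theorem this is an exact sequence of holomorphic vector bundles on $S$. Choose holomorphic eigenframes ${\bf e}'$, ${\bf e}''$ of the first two terms, related to ${\bf e}$ as in Theorem~\ref{thm:Bismut} (2).

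For a smooth family of Laplacians on a compact manifold whose kernels have constant dimension, the $L^2$-metrics and the torsion are smooth in the parameter (\cite[Ch.\,9]{BGV}, \cite[Sect.\,2]{Ma}). Thus $Q(\X,\eta;{\bf e}''(s))$ and $Q(\X,\eta\otimes L_s^{-1};{\bf e}'(s))$ are smooth on all of $S$.

{\bf Step 2. }
Being invariant, $d\pi$ vanishes on the nontrivial eigenspaces of $g$ in $T\X|_{\X^g}$. So $\X^g_V$ lies in the critical locus, and $\X^g_H$ is a smooth family over $S^{o}$ with fibers $X_s^g$. In particular, the term $c_R$ for $X_s\subset\X$ does not depend on $s\in S^{o}$.

Let $M$ be a resolution of $\widetilde{\X}^g_H|_S$ which is an isomorphism over $S^{o}$ and such that $M_0$ has normal crossing support. Pull ${\mathcal S}$ back to $M$ and give it the metrics induced from $T\X$. Then $g$ preserves ${\mathcal U}$ and acts trivially on ${\mathcal H}$, because this is so over $S^{o}$. With $x=c_1({\mathcal H})$, define smooth forms on $M$ by
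$$
\psi=-\widetilde{\Td}_g({\mathcal S})\,\ch_g(\eta),\qquad
\chi=\Td_g({\mathcal U})\,\ch_g(\eta)\,\frac{\Td(x)-e^x}{x},
$$
where we fix a representative of the Bott--Chern class. The form $\chi$ is closed.

Let $s\neq0$ and $\phi=\log\|d\pi\|^2$. On $X_s$, the sequence ${\mathcal E}_{X_s}$ is ${\mathcal S}$ with the metric of ${\mathcal H}$ multiplied by $e^{\phi}$. The metric of $\omega_{X_s}(\xi)$ is that of $\eta|_{X_s}$ multiplied by $e^{-\phi}$. Put $\Phi=\Td_g(T\X)\ch_g(\eta)$. The two parts of Theorem~\ref{thm:Bismut}, together with \eqref{eq:BC} and Step 1, now give
\begin{equation}\label{eq:two}
Q(X_s,\omega_{X_s}(\xi);{\bf e}(s))\equiv
\int_{M_s}(\psi+\chi\log\|d\pi\|^2)-\int_{\X^g}\frac{\Phi}{\Td(L_s)}\log\|\varsigma_s\|^2 .
\end{equation}

{\bf Step 3. }
Apply Proposition~\ref{prop:fiber} (2) on each component of $M$. The first integral in \eqref{eq:two} is $\equiv(\int_E\chi)\log|s|^2$, where $E$ is the pull-back of $E_0$ to $M$. In cohomology we have $\Td_g({\mathcal U})\Td(x)=\Td_g(T\X)$. Since $\Td(-x)=e^{-x}\Td(x)$, we also have
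$$
\frac{\Td(x)-e^x}{x\,\Td(x)}=\frac{\Td(-x)^{-1}-1}{-x}.
$$
By the projection formula, $\int_E\chi$ is therefore the first term of $\alpha_g$.

In the second integral of \eqref{eq:two}, consider one component $Z$ of $\X^g$. If $Z\subset X_0$, it contributes $(\int_Z\Phi)\log|s|^2$. These components give the second term of $\alpha_g$. Any other component of $\X^g_V$ misses $X$ and contributes a smooth function on $S$.

Finally let $Z\subset\X^g_H$. There is a top form on $Z$, supported outside $X$, with the same integral as $\Phi$. By the $\partial\db$-lemma, there is then a smooth form $\beta$ on $Z$ such that $dd^c\beta$ equals the top degree part of $\Phi$ on $Z\cap X$. By the Poincar\'e--Lelong formula, the contribution of $Z$ is
$$
\int_Z\Bigl(\frac{\Phi}{\Td(L_s)}-dd^c\beta\Bigr)\log\|\varsigma_s\|^2-\int_Z\beta\wedge c_1(L_s)+\int_{Z\cap X_s}\beta .
$$
The first integrand vanishes on $Z\cap X$ in top degree, so the first two terms are smooth on $S$. The last is $\equiv0$ by Proposition~\ref{prop:fiber} (2), applied on $M$ with $\chi=0$.
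\end{proof}

\section{Harmonic forms with Nakano semi-positive coefficients}\label{sect:5}

\subsection{The Bochner argument}\label{subsect:5.1}

In this section, $(V,\kappa)$ is any K\"ahler manifold, of dimension $m$, and $\xi$ is a Nakano semi-positive bundle on $V$. This means that the curvature $R^{\xi}=\sum R_{j\bar k}\,dz_j\wedge d\bar z_k$ of the Chern connection $\nabla=\nabla'+\db$ satisfies $\sum\langle R_{j\bar k}e_j,e_k\rangle\geq0$ for all vectors $e_1,\dots,e_m$ in a fiber of $\xi$. The condition is preserved by pull-back.

Write $\kappa^{[q]}=\kappa^q/q!$. For $\xi$-valued forms $u$, $v$, with $v$ of type $(p,0)$, put $\{u,v\}=i^{p^2}\sum_au_a\wedge\bar v_a$, where $u_a$, $v_a$ are the components in a unitary frame. We use three pointwise facts about $\xi$-valued $(m-q,0)$-forms $v$, $w$ (see \cite[Chs.\,III, VI, VII]{De}).
\begin{itemize}
\item[(a)] The map $v\mapsto v\wedge\kappa^{[q]}$ is an isometry onto the $(m,q)$-forms, and equals the Hodge star up to a constant factor. For every $(m,q)$-form $u$,
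$$\langle u,v\wedge\kappa^{[q]}\rangle\,\kappa^{[m]}=\{u,v\}.$$
In particular $\langle v,w\rangle\,\kappa^{[m]}=\{v,w\}\wedge\kappa^{[q]}$.
\item[(b)] If $\gamma_1,\dots,\gamma_q$ are semi-positive $(1,1)$-forms, then $\{v,v\}\wedge\gamma_1\wedge\cdots\wedge\gamma_q\geq0$.
\item[(c)] For $q\geq1$, the following Hermitian form in $(v,w)$ is semi-positive:
$$
\{iR^{\xi}\wedge v,w\}\wedge\kappa^{[q-1]}=\sum_{j,k}\langle R_{j\bar k}\,dz_j\wedge v,\,dz_k\wedge w\rangle\,\kappa^{[m]}.
$$
\end{itemize}

The next lemma is well known from the hard Lefschetz theorem with semi-positive coefficients \cite{Ta}, \cite{DPS}, \cite{Wu}.

\begin{lemma}\label{lem:Bochner}
If $V$ is compact, then $u=v\wedge\kappa^{[q]}$ is harmonic if and only if $\nabla v=0$.
\end{lemma}

\begin{proof}
By (a), $\db^*u=0$ is equivalent to $\nabla'v=0$, and $\nabla'^*u=0$ is equivalent to $\db v=0$. So $\nabla v=0$ implies $\db u=\db^*u=0$. The converse follows from the Bochner--Kodaira--Nakano inequality $\|\db u\|^2+\|\db^*u\|^2\geq\|\nabla'^*u\|^2$.
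\end{proof}

\subsection{Dependence on a parameter}\label{subsect:5.2}

Let $m=n+1$, and let $t\colon V\to{\bf C}$ be a holomorphic submersion, proper onto its image, with fibers $V_t$. Fix $0\le q\le n$ and assume that $\dim H^q(V_t,\omega_{V_t}(\xi))$ is constant.

Let $\Theta$ be a smooth $\db$-closed $\xi$-valued $(n+1,q)$-form on $V$. Write $\Theta=dt\wedge\Theta'$ and put $\Theta_t=\Theta'|_{V_t}$. This form is $\db$-closed, so it has a Hodge decomposition
\begin{equation}\label{eq:Hodge}
\Theta_t=v_t\wedge\kappa^{[q]}+\db b_t
\end{equation}
with harmonic first term. The harmonic projection and the Green operator are smooth in $t$ \cite{KS}. So we may take $v_t$, $b_t$ to be the restrictions of smooth forms $v$, $b$ on $V$, of types $(n-q,0)$ and $(n,q-1)$. The form
$$
\theta=dt\wedge v
$$
depends only on the $v_t$. The following fact is contained in the theory of \cite[Th.\,5.2]{Ta} and \cite{MT08}. We give a direct proof, by a computation in the style of \cite{Be}.

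\begin{lemma}\label{lem:hol}
The form $\theta$ is holomorphic on $V$.
\end{lemma}

\begin{proof}
If $q=0$, then $\theta=\Theta$. Let $q\geq1$. Recall that a form restricts to zero on the fibers if and only if its product with $d\bar t\wedge dt$ vanishes. By Lemma~\ref{lem:Bochner}, $\nabla v$ restricts to zero. Hence
$$
\nabla'\theta=0,\qquad\db\theta=d\bar t\wedge dt\wedge w
$$
for some smooth $(n-q,0)$-form $w$. We must show that $w_t=w|_{V_t}$ vanishes. By (a), it suffices to show that $w_t\wedge\kappa^{[q]}$ is both harmonic and $\db$-exact.

From $\db^2\theta=0$ we get $\db w_t=0$. Next,
$$
R^{\xi}\wedge\theta=\nabla'\db\theta=d\bar t\wedge dt\wedge\nabla'w .
$$
This form and $\bar\theta$ both contain $d\bar t$, so $\{iR^{\xi}\wedge\theta,\theta\}=0$. An isotropic vector of a semi-positive Hermitian form lies in its kernel. Thus (c) gives $R^{\xi}\wedge\theta\wedge\kappa^{[q-1]}=0$, that is, $\nabla'w_t\wedge\kappa^{[q-1]}=0$ on $V_t$. By (a), $\nabla'w_t=0$. So $w_t\wedge\kappa^{[q]}$ is harmonic by Lemma~\ref{lem:Bochner}.

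By \eqref{eq:Hodge}, we have $\theta\wedge\kappa^{[q]}+dt\wedge\db b-\Theta=d\bar t\wedge dt\wedge b'$ for some smooth $(n,q-1)$-form $b'$. Applying $\db$ gives $w_t\wedge\kappa^{[q]}=\db(b'|_{V_t})$.
\end{proof}

\section{The $L^2$-metric and the asymptotics of the torsion}\label{sect:6}

\subsection{Comparison of K\"ahler classes}\label{subsect:6.1}

We return to the semistable family, and write $\xi$, $\kappa$ for $F^*\xi$, $F^*\kappa$. The form $\kappa$ is smooth and closed on $Y$, and K\"ahler on $Y\setminus Y_0$. Since $f$ is projective, we may assume that $Y\subset{\bf P}^N\times T$. Let $A={\mathcal O}(1)|_Y$ with the Fubini--Study metric. Then $\kappa_Y=c_1(A)+i\,dt\wedge d\bar t$ is a K\"ahler form on all of $Y$. For $t\neq0$, we denote by $\|\cdot\|_{\kappa}$ and $\|\cdot\|_{\kappa_Y}$ the two $L^2$-norms on $Y_t$.

\begin{lemma}\label{lem:class}
There is $a>0$ such that, for every $t\in T^{o}$ and every $\xi$-valued $(n-q,0)$-form $v$ on $Y_t$ with $\nabla v=0$,
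$$
\|v\|^2_{\kappa_Y}\le a^q\,\|v\|^2_{\kappa}.
$$
\end{lemma}

\begin{proof}
Let $B$ be an ample line bundle on $\X$. Then ${\rm pr}_1^*B$ is relatively ample on $X\times_ST$. After shrinking $T$, the coherent sheaf $r_*(A^{-1})\otimes{\rm pr}_1^*B^k$ is generated by global sections for some $k$. Since $r$ is an isomorphism over $T^{o}$, the line bundle $A^{-1}\otimes F^*B^k$ is globally generated on every $Y_t$ with $t\ne0$. Its first Chern class on $Y_t$ therefore contains a semi-positive form.

Choose $a$ so large that $a[\kappa]-k\,c_1(B)$ is a K\"ahler class on $\X$. Adding the two classes, we find on each $Y_t$ a closed $(1,1)$-form $\gamma_t\geq0$ such that $a\kappa$ is cohomologous to $\kappa_Y+\gamma_t$. The form $\{v,v\}$ is closed because $\nabla v=0$. By (a), Stokes' theorem and (b),
$$
a^q\|v\|^2_{\kappa}=\int_{Y_t}\{v,v\}\wedge(\kappa_Y+\gamma_t)^{[q]}
\geq\int_{Y_t}\{v,v\}\wedge\kappa_Y^{[q]}=\|v\|^2_{\kappa_Y}.
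$$
This is the assertion.
\end{proof}

\subsection{The $L^2$-metric for the semistable family}\label{subsect:6.2}

Let $u$ be a section of $\R^q_Y$ over $T$. Since $T$ is Stein, $dt\otimes u$ is represented by a smooth $\db$-closed $\xi$-valued $(n+1,q)$-form $\Theta$ on $Y$. Apply Sect.\,\ref{subsect:5.2} to $(Y\setminus Y_0,\kappa)$. We obtain a holomorphic form $\theta=dt\wedge v$ on $Y\setminus Y_0$ such that $v_t\wedge\kappa^{[q]}$ is the harmonic representative of $u(t)$. By Lemma~\ref{lem:Bochner}, $\nabla v_t=0$.

The next proposition takes the place of \cite[Prop.\,4.4]{MT09} and \cite[Prop.\,6.2]{Y10}.

\begin{proposition}\label{prop:ext}
The form $\theta$ extends holomorphically to $Y$.
\end{proposition}

\begin{proof}
Since $v_t\wedge\kappa^{[q]}$ is the harmonic part of $\Theta_t$, we have, by (a) for $\kappa$ and then for $\kappa_Y$,
$$
\|v_t\|^2_{\kappa}=(\Theta_t,v_t\wedge\kappa^{[q]})_{\kappa}=\int_{Y_t}\{\Theta_t,v_t\}
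=(\Theta_t,v_t\wedge\kappa_Y^{[q]})_{\kappa_Y}\le\|\Theta_t\|_{\kappa_Y}\|v_t\|_{\kappa_Y}.
$$
With Lemma~\ref{lem:class} this gives $\|v_t\|_{\kappa_Y}\le a^q\|\Theta_t\|_{\kappa_Y}$. The pointwise norms for $\kappa_Y$ satisfy
$$
|\theta|=|dt|\,|v_t|,\qquad|\Theta|\geq|dt|\,|\Theta_t|,\qquad
|dt|^2\kappa_Y^{[n+1]}=i\,dt\wedge d\bar t\wedge\kappa_Y^{[n]}.
$$
Let $Y'$ be the preimage of a relatively compact disc about $0$ in $T$. By Fubini's theorem,
$$
\int_{Y'\setminus Y_0}|\theta|^2\,\kappa_Y^{[n+1]}\le a^{2q}\int_{Y'}|\Theta|^2\,\kappa_Y^{[n+1]}<\infty .
$$
A square integrable holomorphic section extends across a divisor.
\end{proof}

The lower bound in the next theorem is obtained by Fujita's argument \cite{Fu}, which also underlies \cite{MT09}. Thanks to Lemma~\ref{lem:class}, we can use it on every component of $Y_0$, including those where $\kappa$ degenerates.

\begin{theorem}\label{thm:L2}
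Let $u_1,\dots,u_l$ be a holomorphic frame of $\R^q_Y$, and let $H(t)$ be its Gram matrix for the $L^2$-metric defined by $\kappa$. Then the entries of $H$ lie in ${\mathcal P}$. Moreover, the eigenvalues of $H(t)$ are bounded below by a positive constant near $t=0$.
\end{theorem}

\begin{proof}
Let $\theta_j=dt\wedge v_j$ be the form attached to $u_j$. By (a),
$$
H_{jk}(t)\,i\,dt\wedge d\bar t=f_*\bigl(\{\theta_j,\theta_k\}\wedge\kappa^{[q]}\bigr).
$$
The form on the right is smooth on $Y$ by Proposition~\ref{prop:ext}. So $H_{jk}\in{\mathcal P}$ by Proposition~\ref{prop:fiber} (1).

Suppose that the lower bound fails. Then there are $t_{\ell}\to0$ and unit vectors $c^{\ell}\to c$ in ${\bf C}^l$ with $\|\sum_jc_j^{\ell}v_{j,t_{\ell}}\|_{\kappa}\to0$. By Lemma~\ref{lem:class}, the norms for $\kappa_Y$ also tend to $0$. Near a smooth point of the reduced divisor $Y_0$, take coordinates $(t,z_1,\dots,z_n)$. There $\theta_j=dt\wedge\sum_Iv_{j,I}(t,z)\,dz_I$, with $v_{j,I}$ holomorphic across $t=0$. Passing to the limit gives $\sum_jc_jv_{j,I}(0,z)=0$.

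Thus $\theta=\sum_jc_j\theta_j$ vanishes along $Y_0$ as a section of $\Omega_Y^{n+1-q}\otimes\xi$. Since $Y_0$ is reduced, $\theta/t$ is holomorphic on $Y$. The smooth $\db$-closed form $(\theta/t)\wedge\kappa^{[q]}$ defines a section $u'$ of $\R^q_Y$, and $t\,u'=\sum_jc_ju_j$ on $T^{o}$, hence on $T$. At $t=0$ this contradicts the independence of the $u_j(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsect:6.3}

By Theorem~\ref{thm:L2} and Riemann's removable singularity theorem, a holomorphic section of $\R^q_Y$ over $T^{o}$ extends across $0$ if and only if its norm is bounded near $0$ by a power of $-\log|t|$. Since $g$ acts on $\mu^*\R^q_X|_{T^{o}}$ by isometries, it preserves $\R^q_Y$. Hence $\R^q_Y$ is the sum of eigenbundles $\R^q_{Y,\lambda}\subset\mu^*\R^q_{X,\lambda}$. If $\delta^q_{\lambda}$ is the colength of this inclusion, then
$$
{\mathbb L}_g=\sum_{q,\lambda}(-1)^q\lambda\,\delta^q_{\lambda}.
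$$

Choose a frame of each $\R^q_{Y,\lambda}$, with Gram matrix $H^q_{\lambda}(t)$. By Theorem~\ref{thm:L2}, $\det H^q_{\lambda}$ lies in ${\mathcal P}$ and is bounded below by a positive constant. So, for $s=\mu(t)$,
$$
\log\det H^q_{\lambda}(t)=\log P^q_{\lambda}(-\log|s|^2)+O(|s|^{\epsilon}),
$$
where $P^q_{\lambda}$ is a real polynomial with positive leading coefficient. The matrix expressing this frame in terms of $\mu^*{\bf e}^q_{\lambda}$ is holomorphic, and its determinant is $t^{\delta^q_{\lambda}}$ times a unit. Therefore
$$
\log\det{\rm Gram}({\bf e}^q_{\lambda}(s))\equiv-\frac{\delta^q_{\lambda}}{\deg\mu}\log|s|^2+\log P^q_{\lambda}(-\log|s|^2).
$$
Inserting this and Theorem~\ref{thm:Quillen} into \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:final}
\begin{aligned}
\log\tau_G(X_s,\omega_{X_s}(\xi))(g)&\equiv\Bigl(\alpha_g+\frac{{\mathbb L}_g}{\deg\mu}\Bigr)\log|s|^2\\
&\quad-\sum_{q,\lambda}(-1)^q\lambda\,\log P^q_{\lambda}(-\log|s|^2).
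\end{aligned}
\end{equation}
As $y\to+\infty$, we have $\log P^q_{\lambda}(y)=(\deg P^q_{\lambda})\log y+{\rm const}+O(1/y)$. This proves Theorem~\ref{thm:main}, with $\nu_g=-\sum_{q,\lambda}(-1)^q\lambda\deg P^q_{\lambda}$. In particular $\nu_1\in{\bf Z}$. \qed

\begin{remark}
The sign of ${\mathbb L}_g$ in \eqref{eq:final} is that of \cite{Y10}, and it agrees with \cite[Th.\,0.4 (3)]{Y26}. The opposite sign in the definition of $\kappa_g$ in the introduction of \cite{Y26} appears to be a misprint. Since we never used that the fibers are connected, the sign can be tested on $\pi(z)=z^m$, with $n=0$, $g=1$, $\xi$ trivial and $\mu(t)=t^m$. Here $E_0=(m-1)[0]$, so $\alpha_1=-(m-1)/2$. The bundles $\R^0_X$ and $\R^0_Y$ have the frames $z^{-j}$ and $(t/z)^j$, $0\le j<m$, so ${\mathbb L}_1=m(m-1)/2$. The coefficient of $\log|s|^2$ is thus zero, as it must be for finite fibers.
\end{remark}

\begin{thebibliography}{99}

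\bibitem{Ba} D. Barlet, {\em D\'eveloppement asymptotique des fonctions obtenues par int\'egration sur les fibres}, Invent. Math. {\bf 68} (1982), 129--174.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, {\em Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{Be} B. Berndtsson, {\em Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. {\bf 169} (2009), 531--560.

\bibitem{Bi95} J.-M. Bismut, {\em Equivariant immersions and Quillen metrics}, J. Differential Geom. {\bf 41} (1995), 53--157.

\bibitem{Bi97} J.-M. Bismut, {\em Quillen metrics and singular fibres in arbitrary relative dimension}, J. Algebraic Geom. {\bf 6} (1997), 19--149.

\bibitem{BB} J.-M. Bismut, J.-B. Bost, {\em Fibr\'es d\'eterminants, m\'etriques de Quillen et d\'eg\'en\'erescence des courbes}, Acta Math. {\bf 165} (1990), 1--103.

\bibitem{BGS} J.-M. Bismut, H. Gillet, C. Soul\'e, {\em Complex immersions and Arakelov geometry}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 249--331.

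\bibitem{De} J.-P. Demailly, {\em Complex Analytic and Differential Geometry}, online book.

\bibitem{DPS} J.-P. Demailly, T. Peternell, M. Schneider, {\em Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. {\bf 12} (2001), 689--741.

\bibitem{EFM} D. Eriksson, G. Freixas i Montplet, C. Mourougane, {\em Singularities of metrics on Hodge bundles and their topological invariants}, arXiv:1611.03017.

\bibitem{FT} O. Fujino, S. Takayama, {\em Metric nefness of direct image sheaves under weakly semi-stable K\"ahler morphisms}, arXiv:2611.10391.

\bibitem{Fu} T. Fujita, {\em On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan {\bf 30} (1978), 779--794.

\bibitem{GS} H. Gillet, C. Soul\'e, {\em Characteristic classes for algebraic vector bundles with Hermitian metric, I}, Ann. of Math. {\bf 131} (1990), 163--203.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, {\em Toroidal Embeddings I}, Lecture Notes in Math. {\bf 339}, Springer, 1973.

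\bibitem{KS} K. Kodaira, D. C. Spencer, {\em On deformations of complex analytic structures, III}, Ann. of Math. {\bf 71} (1960), 43--76.

\bibitem{Ma} X. Ma, {\em Submersions and equivariant Quillen metrics}, Ann. Inst. Fourier {\bf 50} (2000), 1539--1588.

\bibitem{MT08} C. Mourougane, S. Takayama, {\em Hodge metrics and the curvature of higher direct images}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 41} (2008), 905--924.

\bibitem{MT09} C. Mourougane, S. Takayama, {\em Extension of twisted Hodge metrics for K\"ahler morphisms}, J. Differential Geom. {\bf 83} (2009), 131--161.

\bibitem{Ta} K. Takegoshi, {\em Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. {\bf 303} (1995), 389--416.

\bibitem{Wo} S. Wolpert, {\em Asymptotics of the spectrum and the Selberg zeta function on the space of Riemann surfaces}, Comm. Math. Phys. {\bf 112} (1987), 283--315.

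\bibitem{Wu} X. Wu, {\em On the hard Lefschetz theorem for pseudoeffective line bundles}, arXiv:1911.13253.

\bibitem{Y07} K.-I. Yoshikawa, {\em On the singularity of Quillen metrics}, Math. Ann. {\bf 337} (2007), 61--89.

\bibitem{Y10} K.-I. Yoshikawa, {\em Singularities and analytic torsion}, arXiv:1007.2835.

\bibitem{Y26} K.-I. Yoshikawa, {\em On the behavior of analytic torsion for twisted canonical bundles under degenerations}, arXiv:2602.14797.

\end{thebibliography}

\end{document}
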